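\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Root elements\\ and finite simple quotients of triangle groups}
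\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}
Let $T$ be a hyperbolic triangle group. Larsen, Lubotzky and Marion proved that,
outside an explicit list of pairs $(X,T)$, the group $T$ is saturated with finite
simple quotients of Lie type $X$. Their proof climbs chains of maximal subgroups
and then applies Weisfeiler's strong approximation theorem. We give a proof which
does neither. It rests on the fact that the relevant deformation space has even
dimension. One parameter can be spent on placing a long root element in the image,
and a second is left to generate the field. Dickson's lemma on ${\rm SL}_2$ then
identifies the image.

\section{Introduction}

Let $2\le a\le b\le c$ be integers with $1/a+1/b+1/c<1$, and let
\[
T=T_{a,b,c}=\langle x,y,z: x^a=y^b=z^c=xyz=1\rangle .
\]
It is an old problem to decide which finite simple groups are quotients of $T$.
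For the triple $(2,3,7)$ these are the simple Hurwitz groups, surveyed in
\cite{Conder}. The problem has been attacked with explicit generators, with
character estimates (for instance in \cite{LST}, which treats the exceptional types
when $abc$ is prime to $30$), and with deformation theory. The last method is due to
Larsen, Lubotzky and Marion \cite{LLM1,LLM2}, and our purpose is to simplify the
proof of the main theorem of \cite{LLM1}.

Let $X$ be an irreducible Dynkin diagram, where $r\ge3$ for $B_r$, $r\ge2$ for $C_r$
and $r\ge4$ for $D_r$. Let $X(q)$ be the untwisted simple Chevalley group of type $X$
over $\F_q$.

\begin{defn}[\cite{LLM1}]\label{d:sat}
The group $T$ is \emph{saturated with finite quotients of type $X$} if both of the
following hold.
\begin{enumerate}[(i)]
\item There are positive integers $p_0,e$ such that $T$ maps onto $X(p^{ej})$ for all
primes $p>p_0$ and all $j\ge1$.
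\item For all $p$ in a set of primes of positive density, $T$ maps onto $X(p^j)$ for
all $j\ge1$.
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{LLM1}}]\label{t:main}
Suppose that $X\ne A_1$, that $(a,b,c)$ is none of
\[
(2,4,6),\ (2,6,6),\ (2,6,10),\ (3,4,4),\ (3,6,6),\ (4,6,12),
\]
and that $X$ is not listed for $(a,b,c)$ in Table~\ref{tab:main} (see \S\ref{s:table}).
Then $T$ is saturated with finite quotients of type $X$.
\end{thm}

We derive the table from the following statement. Put
\begin{equation}\label{e:sigma}
\Sigma=\Bigl\{m\in\Z_{>0}:\ \Bigl\lceil\frac ma\Bigr\rceil+\Bigl\lceil\frac mb\Bigr\rceil
+\Bigl\lceil\frac mc\Bigr\rceil\le m\Bigr\}.
\end{equation}

\begin{thm}\label{t:sigma}
The group $T$ is saturated with finite quotients of type $X$ under the condition
shown below. For the types not shown, no condition is needed.
\[
\begin{array}{|c|c|c|c|c|}
\hline
A_r & B_3,\ C_2 & D_r & G_2 & E_6\\
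\hline
\text{some odd } m\le r+1 \text{ is in }\Sigma & 4\in\Sigma & r\in\Sigma & 6\in\Sigma &
5\in\Sigma\text{ or }9\in\Sigma\\
\hline
\end{array}
\]
\end{thm}

The proof in \cite{LLM1} starts from a dense representation of $T$ in ${\rm SO}(3)$,
supplied by \cite{LL}. It deforms this in up to three steps along maximal subgroups
taken from Dynkin's classification, and it ends with Weisfeiler's strong approximation
theorem \cite{Weisfeiler} over a ring of positive transcendence degree. Weisfeiler's
proof depends on the classification of finite simple groups, and the later route
around the classification \cite{Pink} depends on the long paper \cite{LP}. The sequel
\cite{LLM2} removes the need for ${\rm SO}(3)$, and so covers the six triples above.
It also settles cases of type $D_r$ that we do not reach. It keeps both the chains of
subgroups and strong approximation. Zariski density can also be studied through
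Hitchin components \cite{ALS,Sambarino}, but this does not by itself give finite
quotients.

Our proof uses no form of strong approximation and no classification of subgroups.
An elementary argument shows that, for large $p$, a subgroup of $X(q)$ is the whole
group if it is irreducible on the Lie algebra, has trace field $\F_q$, and contains a
long root element (\S\ref{s:sat}). Asking a group element to have a long root element
as its unipotent part is a condition of codimension one. Since $T$ has at least two
deformation parameters, we can impose this condition and still have a nonconstant
trace. We do so with the implicit function theorem, in a single $\ell$-adic family of
representations (\S\ref{s:def}). The numerical case analysis of \cite{LLM1} is
replaced by the remark that $\Sigma$ is closed under addition.

Apart from textbook material on Chevalley groups \cite{Steinberg}, $\ell$-adic
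manifolds \cite{Serre}, algebraic geometry and number fields, we use three results:
Kostant's decomposition, Dickson's lemma and the Lang--Weil estimates. Each is stated
where it is needed. No result of \cite{LLM1,LLM2} is assumed. As in those papers,
$p_0$ and $e$ are not made explicit. We do not recover the general criterion
\cite[Theorem 4.1]{LLM1}, which applies even when there is only one parameter.

Several ingredients come from earlier work. The idea of deforming the principal
homomorphism is from \cite{LL,LLM1}. Proposition~\ref{p:h1} is Weil's computation
\cite{Weil} as used there, and Lemma~\ref{l:spec} is a version of
\cite[Lemma 4.2]{LLM1}. Recognizing a finite group from a root element is a familiar
method \cite{Kantor,Hall}, and the count which ends the proof of Lemma~\ref{l:rec} is
of the kind used in \cite{HP}. Section~\ref{s:sub} proves the part we need of the
description by de Siebenthal \cite{dS} and Dynkin \cite{Dynkin} of the subalgebras
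containing a principal $\mathfrak{sl}_2$; partitioning the simple roots for this
purpose goes back to \cite{dS}. Open $\ell$-adic closures are used to find elements
with prescribed properties in \cite{PR}.

\section{Cohomology of triangle groups}\label{s:coh}

Let $\fg$ be the split Lie algebra of type $X$ over the field under discussion, and
let $d=\dim\fg$. Fix a Chevalley basis $\{h_i,e_\alpha\}$. Let $\ft$ be the span of
the $h_i$, let $\alpha_i$ $(i\in I)$ be the simple roots, and let $\theta$ be the
highest root. Let $G\subset{\rm GL}(\fg)$ be the adjoint group. We identify $\fg$ with
$\ad\fg$, so that $\exp v$ means $\exp(\ad v)$.

Write the sum of the positive coroots as $H=\sum w_ih_i$. Then $w_i>0$ and
$\alpha_i(H)=2$ for all $i$. In characteristic zero, $H$, $E=\sum e_{\alpha_i}$ and
$F=\sum w_ie_{-\alpha_i}$ span the \emph{principal} subalgebra
$\fs\cong\mathfrak{sl}_2$. Let $V_m$ be the irreducible $\fs$-module of dimension
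$2m-1$. By Kostant \cite{Kostant}, $\fg=\bigoplus V_m$, where $m$ runs over the degrees
of $X$:
\[
\begin{gathered}
A_r: 2,3,\dots,r+1;\qquad B_r,C_r: 2,4,\dots,2r;\qquad D_r: 2,4,\dots,2r-2\text{ and }r;\\
G_2: 2,6;\qquad F_4: 2,6,8,12;\qquad E_6: 2,5,6,8,9,12;\\
E_7: 2,6,8,10,12,14,18;\qquad E_8: 2,8,12,14,18,20,24,30.
\end{gathered}
\]
The inclusion of $\fs=V_2$ integrates to the \emph{principal homomorphism}, an
embedding ${\rm PGL}_2\to G$ defined over $\Q$.

Fix a prime $\ell\equiv1\pmod{2abc}$ and put $k=\Q_\ell$. As a Fuchsian group, $T$ is a
Zariski dense subgroup of ${\rm PGL}_2(\mathbb C)$ in which $x,y,z$ have orders
$a,b,c$. Lifts of $x$ and $y$ to ${\rm SL}_2(\mathbb C)$ have no common eigenvector, so
in a suitable basis they are $\mat{\zeta_1}{1}{0}{\zeta_1^{-1}}$ and
$\mat{\zeta_2}{0}{\omega}{\zeta_2^{-1}}$. The eigenvalues of these matrices and of
their product are $2abc$-th roots of unity. Taking the trace of the product, we see
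that $\omega$ lies in the ring generated by such roots, and this ring embeds in
$\Z_\ell$. Thus $T$ embeds in ${\rm PGL}_2(\Z_\ell)$ with Zariski dense image.
Composing with the principal homomorphism gives a faithful representation
\[
\rho_0:T\to G(k)
\]
whose image is relatively compact, and so preserves a $\Z_\ell$-lattice in $\fg$. By
density, the $V_m$ are absolutely irreducible $T$-modules, nontrivial for $m\ge2$.

\begin{prop}\label{p:h1}
Let $V$ be a finite direct sum of modules $V_m$ with $m\ge2$. The map
\begin{equation}\label{e:prod}
(1-x)V\oplus(1-y)V\oplus(1-z)V\to V,\qquad (v_1,v_2,v_3)\mapsto v_1+xv_2+xyv_3,
\end{equation}
is onto, and $\xi\mapsto(\xi(x),\xi(y),\xi(z))$ identifies the space of cocycles
$Z^1(T,V)$ with its kernel. Moreover, for $m\ge2$,
\[
\dim H^1(T,V_m)=2\bigl(m+1-\lceil m/a\rceil-\lceil m/b\rceil-\lceil m/c\rceil\bigr).
\]
In particular, this dimension is at least $2$ if $m\in\Sigma$.
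\end{prop}

\begin{proof}
The image of \eqref{e:prod} contains $(1-x)V+(1-y)V$, which equals $V$ because $V$ has
no nonzero trivial quotient. A cocycle on the free group on $x,y,z$ descends to $T$
exactly when it vanishes on the four relators. For $x^a$ this means
$(1+x+\dots+x^{a-1})\xi(x)=0$, that is, $\xi(x)\in(1-x)V$. The same applies to $y^b$ and
$z^c$, and the relator $xyz$ gives the kernel of \eqref{e:prod}. Since $V^T=0$, the
coboundaries have dimension $\dim V$. Hence
\[
\dim H^1(T,V)=\dim V-\dim V^x-\dim V^y-\dim V^z.
\]
On $V_m$ the eigenvalues of $x$ are $\zeta^j$ for $|j|<m$, where $\zeta$ has order $a$.
So $\dim V_m^x=2\lceil m/a\rceil-1$, and likewise for $y$ and $z$.
\end{proof}

\begin{lem}\label{l:sigma}
\begin{enumerate}[(i)]
\item The set $\Sigma$ is closed under addition and contains neither $1$ nor $2$. It
can only grow when $a$, $b$ or $c$ is increased.
\item It contains $4$ or $6$, and it contains $12$, $18$ and $30$.
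\item If it contains neither $3$ nor $4$, then it contains neither $5$ nor $7$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is immediate from \eqref{e:sigma}, the ceiling function being subadditive. If
$b=3$, the triple is termwise at least $(2,3,7)$ or $(3,3,4)$, and so $6\in\Sigma$. If
$b\ge4$, it is at least $(2,4,5)$ or $(3,4,4)$, and so $4,10\in\Sigma$. This gives (ii).
If $a\ge3$ then $3\in\Sigma$. Thus in (iii) we have $(a,b)=(2,3)$, and the sum in
\eqref{e:sigma} is at least $6$ for $m=5$ and at least $8$ for $m=7$.
\end{proof}

\section{Root elements and saturation with finite quotients}\label{s:sat}

The following criterion takes the place of strong approximation.

\begin{thm}\label{t:key}
Suppose that a homomorphism $\rho:T\to G(k)$ has the following properties.
\begin{enumerate}[(a)]
\item The set $\rho(T)$ spans $\End(\fg)$.
\item For some $\delta\in T$, the trace $\Tr\rho(\delta)$ is transcendental over $\Q$.
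\item For some $\gamma\in T$ we have $\rho(\gamma)=s\exp(\eta e_\theta)$, where
$\eta\ne0$, and $s$ is diagonal in the Chevalley basis and commutes with
$\exp(\eta e_\theta)$.
\end{enumerate}
Then $T$ is saturated with finite quotients of type $X$.
\end{thm}

We need two lemmas. For $q$ a power of a prime $p\ge5$, we regard $X(q)$ as the group
of automorphisms of $\fg$ over $\F_q$ generated by the root elements
$\exp(\lambda e_\alpha)$. It is the image of $\widetilde G(\F_q)$, where $\widetilde G$
is the simply connected Chevalley group, and the order formula gives $|X(q)|\le q^d$.
Dickson's lemma \cite[Theorem 2.8.4]{Gorenstein} states that, for $p\ge5$ and
$0\ne\mu\in\overline\F_p$, the matrices $\mat1101$ and $\mat10\mu1$ generate
${\rm SL}_2(\F_p(\mu))$.

\begin{lem}\label{l:rec}
Let $p$ be a prime which is large in terms of $X$, let $q$ be a power of $p$, and let
$\Gamma\le X(q)$. Suppose that $\Gamma$ is irreducible on $\fg$, that the traces of its
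elements generate the field $\F_q$, and that $\exp(\eta e_\theta)\in\Gamma$ for some
$\eta\in\F_q^\times$. Then $\Gamma=X(q)$.
\end{lem}

\begin{proof}
We assume that $p>2(2d)^d$ and that the Killing form is nondegenerate modulo $p$. Scale
this form to a form $\kappa$ with $\kappa(e_\theta,e_{-\theta})=1$. Put
$v=\eta e_\theta$ and
\[
B=\{\lambda\in\F_q:\exp(\lambda v)\in\Gamma\},\qquad K=\{\mu\in\F_q:\mu B\subset B\}.
\]
Since $B$ is an additive group containing $1$, the set $K$ is a field contained in $B$.

We claim that $\mu=\kappa(v,gv)$ lies in $K$ for every $g\in\Gamma$. We may assume
$\mu\ne0$. By the Bruhat decomposition $g=unu'$, where $u,u'$ are products of positive
root elements and $n$ permutes the root spaces. Both $u$ and $u'$ fix $v$. Hence
$\kappa(v,nv)=\mu$, and the root vector $nv$ must be $\mu\eta^{-1}e_{-\theta}$. Take the
homomorphism ${\rm SL}_2(\F_q)\to X(q)$ attached to the pair
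$(\eta e_\theta,\eta^{-1}e_{-\theta})$ and conjugate it by $u$. The resulting
homomorphism sends
\[
\mat1\lambda01\mapsto\exp(\lambda v),\qquad \mat10\mu1\mapsto\exp(gv)=g\exp(v)g^{-1}.
\]
By Dickson's lemma it maps ${\rm SL}_2(\F_p(\mu))$ into $\Gamma$. Conjugating
$\exp(\lambda v)$ by the images of diagonal matrices shows that $K$ contains every
square of $\F_p(\mu)$. As $4\mu=(\mu+1)^2-(\mu-1)^2$, the claim follows.

Thus $\kappa$ takes values in $K$ on $\Gamma v\times\Gamma v$. By irreducibility,
$\Gamma v$ contains a basis $v_1,\dots,v_d$ of $\fg$. In this basis the matrix of
$g\in\Gamma$ is $(\kappa(v_i,v_j))^{-1}(\kappa(v_i,gv_j))$, which has entries in $K$.
The hypothesis on traces now gives $K=\F_q$, and so $B=\F_q$. Therefore $\Gamma$ contains
\[
f(\lambda)=\exp(\lambda_1v_1)\cdots\exp(\lambda_dv_d)\qquad\text{for all }\lambda\in\F_q^d.
\]
The entries of $f$ are polynomials of degree at most $2d$, because $(\ad v)^3=0$. The
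differential of $f$ at $0$ is injective. So some $d$ entries have a nonzero Jacobian
determinant $J$, of degree less than $2d^2$. The polynomial $J$ has at most
$2d^2q^{d-1}\le q^d/2$ zeros in $\F_q^d$. By B\'ezout's theorem, each fiber of $f$ has
at most $(2d)^d$ points with $J\ne0$. Hence $|\Gamma|\ge q^d/(2(2d)^d)$, and $\Gamma$ has
index less than $p$ in $X(q)$. Every element of order $p$ then acts trivially on the
cosets of $\Gamma$, and so lies in $\Gamma$. These elements generate $X(q)$.
\end{proof}

We use the Lang--Weil estimates \cite{LW} in the following form. An affine algebraic
set of dimension $n$ over $\F_q$ has $O(q^n)$ rational points, and it has
$q^n+O(q^{n-1/2})$ if it is geometrically irreducible. The constants depend only on the
number of variables and on the number and degrees of the defining equations.

\begin{lem}\label{l:spec}
Let $A$ be a finitely generated integral domain of characteristic zero, and let
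$\tau\in A$ be transcendental over $\Q$. There is a number field $K$, with ring of
integers $\mathcal O$, such that the following holds for all large primes $p$. If $q$
is a power of $p$ and there is a homomorphism $\mathcal O\to\F_q$, then there is a
homomorphism $\phi:A\to\F_q$ with $\F_p(\phi(\tau))=\F_q$.
\end{lem}

\begin{proof}
Let $K$ be the algebraic closure of $\Q$ in the fraction field of $A$. It is a number
field, and we may enlarge $A$ to contain $\mathcal O$. The generic fiber of
$\Spec A\to\Spec\mathcal O$ is geometrically irreducible, say of dimension $n$. Hence
so are all but finitely many closed fibers \cite[9.5.5 and 9.7.7]{EGA}. Choose two
algebraic points of the generic fiber at which $\tau$ has different values. Reducing
them shows that $\tau$ is nonconstant on the geometric fibers at all but finitely many
primes.

So, for large $p$, a given homomorphism $\mathcal O\to\F_q$ has $q^n+O(q^{n-1/2})$
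extensions $\phi$ to $A$, and each value of $\phi(\tau)$ occurs $O(q^{n-1})$ times. The
constants depend only on $A$ and $\tau$. At most $2\sqrt q$ elements of $\F_q$ lie in
proper subfields, so only $O(q^{n-1/2})$ of the extensions fail.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:key}]
Write matrices in the Chevalley basis, and lift $\rho(x),\rho(y)$ to
$\widetilde G(\bar k)$. By (a), some $d^2$ elements of $\rho(T)$ form a basis of
$\End(\fg)$; let $\Delta\ne0$ be the determinant formed from their entries. Let
$A\subset\bar k$ be the ring generated by $\eta^{\pm1}$, $\Delta^{-1}$ and the
coordinates of the two lifts. Apply Lemma~\ref{l:spec} with $\tau=\Tr\rho(\delta)$.

Each resulting $\phi:A\to\F_q$ gives a homomorphism $\bar\rho:T\to X(q)$. Its image is
irreducible since $\phi(\Delta)\ne0$, and its traces generate $\F_q$. The matrix
$s=\rho(\gamma)\exp(-\eta e_\theta)$ is diagonal and invertible over $A$, so
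$\phi(s)^{q-1}=1$. Therefore
\[
\bar\rho(\gamma)^{1-q}=\exp(\phi(\eta)e_\theta),\qquad \phi(\eta)\ne0 .
\]
By Lemma~\ref{l:rec}, $\bar\rho$ is onto when $p$ is large.

Put $e=[K:\Q]!$. For every $p$ there is a homomorphism $\mathcal O\to\F_{p^e}$, which
gives part (i) of Definition~\ref{d:sat}. If $p$ splits completely in $K$, there is a
homomorphism $\mathcal O\to\F_p$. These primes have positive density, which gives part
(ii).
\end{proof}

\section{Subalgebras containing a principal $\mathfrak{sl}_2$}\label{s:sub}

The conditions of Theorem~\ref{t:sigma} enter the proof through the following result.

\begin{prop}\label{p:gen}
Assume the condition of Theorem~\ref{t:sigma}. Let $\fh$ be a subalgebra of $\fg$
containing $\fs$ such that $\fg/\fh$ has no summand $V_m$ with $m\in\Sigma$. Then
$\fh=\fg$.
\end{prop}

In this section we may work over $\bar k$, where all principal subalgebras are
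conjugate. We identify $u\in\ft$ with the function $i\mapsto\alpha_i(u)$ on $I$. Since
$\ft$ is the zero weight space of $H$, every $\fs$-submodule of $\fg$ is generated by
its intersection with $\ft$. The operator $M=\ad F\circ\ad E$ acts on $V_m\cap\ft$ as
the scalar $m(m-1)$, and on functions it is given by
\begin{equation}\label{e:M}
(M\varphi)(i)=\sum_{j\in I}\alpha_i(h_j)\,w_j\,\varphi(j).
\end{equation}

\begin{lem}\label{l:blocks}
Let $\fh\supset\fs$ be a subalgebra. There is a partition of $I$ into \emph{blocks}
such that $\fh\cap\ft$ consists of all functions constant on each block. If $J$ is a
nonempty union of blocks, then the distance from $J$ in the Dynkin diagram is constant
on each block.
\end{lem}

\begin{proof}
For $\varphi,\varphi'\in\fh\cap\ft$, the algebra $\fh$ contains
$[F,[\varphi,[\varphi',E]]]=-M(\varphi\varphi')$, where the product is pointwise. As $M$
is invertible and preserves $\fh\cap\ft$, we get $\varphi\varphi'\in\fh\cap\ft$. So
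$\fh\cap\ft$ is an algebra of functions on a finite set, and it contains the constant
$H=2$. This gives the partition. By \eqref{e:M}, the image under $M$ of the indicator
function of $J$ is nonzero at a node $i\notin J$ exactly when $i$ is adjacent to $J$.
Hence $J$ together with its neighbors is again a union of blocks, and we may iterate.
\end{proof}

In types $A_{n-1}$ $(n\ge3)$, $D_r$ and $E_6$, let $\sigma$ be a diagram automorphism
of order $2$. The fixed algebra $\fg^\sigma$ contains $\fs$ as a principal subalgebra.
It is $\mathfrak{so}_n$ or $\mathfrak{sp}_n$ in the first case, according as $n$ is odd
or even, and it has type $B_{r-1}$ or $F_4$ in the other two. In particular its degrees
are even. Its intersection with $\ft$ consists of the $\sigma$-invariant functions.

\begin{lem}\label{l:sln}
Let $\fh\supset\fs$ be a subalgebra of $\fg$.
\begin{enumerate}[(i)]
\item If $X$ is $A_{n-1}$ or $E_6$ and $\fh\supsetneq\fg^\sigma$, then $\fh=\fg$.
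\item If $X=A_{n-1}$ and $\fh\supset V_3$, then $\fh=\fg$.
\item Let $X=A_{n-1}$. If $\fh\supset V_4$, or if $\fh\supset V_6$ and $n\ne7$, then
$\fh\supset\fg^\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Each block lies in a $\sigma$-orbit, and some node $i\ne\sigma i$ is a block by
itself. The distance from $i$ separates $j$ from $\sigma j$ whenever these differ. So
all blocks are singletons.

In type $A_{n-1}$ we have $I=\{1,\dots,n-1\}$ and $w=w_i=i(n-i)$, and $M\varphi$ is minus
the second difference of $w\varphi$. Put $\nu=n-2i$. From $w_{i\pm1}=w-1\pm\nu$ and
$\nu^2=n^2-4w$ we obtain
\[
M\nu=6\nu,\qquad Mw=12w-2(n^2+1),\qquad M(w^2)=30w^2-6(n^2+5)w+6n^2+2.
\]
Hence, up to additive constants, the functions $\nu$, $w$ and $\psi=3w^2-(n^2+5)w$ lie in
$V_3$, $V_4$ and $V_6$ respectively. Since $\nu$ is injective, (ii) follows.

For (iii) it suffices to show that $\{1,n-1\}$ is a union of blocks, because the level
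sets of the distance from it are the $\sigma$-orbits. This set is a level set of $w$,
which settles the case of $V_4$. If $\fh\supset V_6$, then $n\ge6$, and the identity
\[
4\bigl(\psi(1)-\psi(i)\bigr)=(w_i-w_1)\bigl(3(n-2i)^2+(n-4)(n-8)\bigr)
\]
shows that $\{1,n-1\}$ is a level set of $\psi$ when $n=6$ or $n\ge9$. When $n=8$, the
values of $\psi$ at $1,2,3,4$ are $-336,-396,-360,-336$. So $\{3,5\}$ is a level set,
and $\{1,7\}$ is the set of nodes at distance $2$ from it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gen}]
By hypothesis, $\fh$ contains every submodule of $\fg$ isomorphic to some $V_m$ with
$m\in\Sigma$. We use Lemma~\ref{l:sigma} throughout.

\emph{Types $B_r$ and $C_r$.} Realize $\fg$ as $\mathfrak{sl}_n^\sigma$, with $n=2r+1$
or $n=2r$. For $C_2$ and $B_3$ we have assumed $4\in\Sigma$. In the other cases $n\ge6$,
$n\ne7$, and $\Sigma$ contains $4$ or $6$. So Lemma~\ref{l:sln}(iii) applies.

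\emph{Type $D_r$.} Here $\fg=\fg^\sigma\oplus V_r$ and $r\in\Sigma$. The case $B_{r-1}$,
applied to $\fh\cap\fg^\sigma$, gives $\fh\supset\fg^\sigma$. Also $\fh\supset V_r$.

\emph{Type $A_{n-1}$.} Let $m\in\Sigma$ be odd with $m\le n$. If $3\in\Sigma$, use
Lemma~\ref{l:sln}(ii). Otherwise, either $4\in\Sigma$ and $n\ge m\ge5$, or $6\in\Sigma$
and $n\ge m\ge9$. So $\fh\supset\fg^\sigma$ by part (iii) of that lemma. Since
$V_m\not\subset\fg^\sigma$, part (i) gives $\fh=\fg$.

\emph{Exceptional types.} The largest degree lies in $\Sigma$. The corresponding
summand contains $e_\theta$ and $e_{-\theta}$, so $\fh$ contains the coroot of $\theta$.
As a function on $I$, this coroot is nonzero only at the node $j$ joined to the extra
node of the extended diagram. Hence $\{j\}$ is a block. For $G_2$ and $F_4$, the
distance from $j$ separates all nodes. For $E_7$ and $E_8$ there is a unique node $j'$
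farthest from $j$. So $\{j'\}$ is a block, and the distances from $j$ and $j'$ together
separate all nodes. For $E_6$, the level sets of the distance from $j$ are the
$\sigma$-orbits, so $\fh\supset\fg^\sigma$. As $\fh$ also contains $V_5$ or $V_9$,
Lemma~\ref{l:sln}(i) applies.
\end{proof}

\section{$\ell$-adic deformations of the principal homomorphism}\label{s:def}

Together with Theorem~\ref{t:key}, the next result proves Theorem~\ref{t:sigma}.

\begin{thm}\label{t:exist}
Under the condition of Theorem~\ref{t:sigma}, there is a homomorphism
$\rho:T\to G(k)$ with properties (a), (b) and (c) of Theorem~\ref{t:key}.
\end{thm}

We assume this condition throughout the section, and first construct a two-parameter
family of representations. No $V_m$ occurs more than twice in $\fg$. By
Proposition~\ref{p:h1} we can therefore choose $\xi_1\in Z^1(T,\fg)$ such that, for
each $m\in\Sigma$, its components in the copies of $V_m$ are linearly independent in
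$H^1(T,V_m)$. By Schur's lemma,
\begin{equation}\label{e:generic}
\pi\circ\xi_1\text{ is not a coboundary if }m\in\Sigma\text{ and }\pi:\fg\to V_m
\text{ is a nonzero $T$-map.}
\end{equation}
Some degree of $X$ lies in $\Sigma$, by Proposition~\ref{p:gen} with $\fh=\fs$ (the
condition excludes $A_1$). So $\dim H^1(T,\fg)\ge2$, and we choose a cocycle $\xi_2$
such that $\xi_1,\xi_2$ are independent modulo coboundaries.

Let $C_x,C_y,C_z$ be the conjugacy classes of $\rho_0(x),\rho_0(y),\rho_0(z)$ in $G$.
Identify tangent spaces with subspaces of $\fg$ by right translation. Then the
differential at $\rho_0$ of the multiplication map $C_x\times C_y\times C_z\to G$ is the
surjection \eqref{e:prod}. Near $\rho_0$, the $k$-points of the fiber over $1$ thus form
an analytic manifold of homomorphisms $T\to G(k)$, with tangent space $Z^1(T,\fg)$.
Choose in it an analytic family $\rho_t$, $t=(t_1,t_2)$, which equals $\rho_0$ at $t=0$
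and has partial derivatives $\xi_1,\xi_2$ there.

Write matrices in a basis of a $\rho_0(T)$-stable lattice, and rescale $t$, and hence
$\xi_1,\xi_2$, by a high power of $\ell$. The entries of $\rho_t(x)$ and $\rho_t(y)$
become power series over $\Z_\ell$ whose coefficients tend to $0$ and whose nonconstant
terms are divisible by $\ell$. The same then holds for every $\rho_t(\gamma)$, since $x$
and $y$ generate $T$ as a monoid. Let $T_1$ be the kernel of $\rho_0$ modulo $\ell$, a
normal subgroup of finite index in $T$. For $\gamma\in T_1$ put
\[
L_\gamma(t)=\log\rho_t(\gamma),\qquad t\in\Z_\ell^2 .
\]
The function $\exp(\lambda L_\gamma(t))$ is analytic in
$(\lambda,t)\in\Z_\ell\times\Z_\ell^2$ and equals $\rho_t(\gamma^\lambda)$ for
$\lambda\in\Z$. By continuity it takes values in $G(k)$, so $L_\gamma(t)\in\fg$. Let
$\fh_t$ be the $k$-span of the $L_\gamma(t)$, $\gamma\in T_1$.

We also need first derivatives. Let $\eps^2=0$. Given an analytic arc
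$\tau\mapsto t(\tau)$ in $\Z_\ell^2$, and an analytic function $f$ of $t$, write
\[
\hat f=f(t(0))+\eps\,\frac{d}{d\tau}f(t(\tau))\Big|_{\tau=0}.
\]
Then $\hat\rho(\gamma)=(1+\eps\xi(\gamma))\rho_{t(0)}(\gamma)$, where $\xi$ is a cocycle
for $\rho_{t(0)}$, the \emph{tangent cocycle} of the arc. Let
$\hat\fh\subset\fg[\eps]=\fg\oplus\eps\fg$ be the $k$-span of the elements
$\hat L_\gamma=\log\hat\rho(\gamma)$.

Conjugation by $\hat\rho(\delta)$ takes $\hat L_\gamma$ to
$\hat L_{\delta\gamma\delta^{-1}}$, so $\hat\fh$ is stable under $\hat\rho(T)$. For
$\delta\in T_1$ it is therefore stable under $\exp(\lambda\hat L_\delta)$ for all
$\lambda\in\Z$, and by continuity for all $\lambda\in\Z_\ell$. Differentiating in
$\lambda$ shows that $\hat\fh$ is a Lie algebra over $k$. In the same way, $\fh_t$ is a
Lie algebra stable under $\rho_t(T)$.

\begin{lem}\label{l:jet}
Take an arc such that $\fa=\fh_{t(0)}$ is $\fs$ or $\fg$, and let $T$ act on $\fg$
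through $\rho_{t(0)}$. Then $\fm=\{v\in\fg:\eps v\in\hat\fh\}$ is stable under $\fa$
and $T$, and the tangent cocycle $\xi$ becomes a coboundary in $\fg/\fm$.
\end{lem}

\begin{proof}
The first assertion holds because $\hat\fh$ is a $\hat\rho(T)$-stable Lie algebra
projecting onto $\fa$. For $u\in\fa$ choose $u+\eps u'\in\hat\fh$, and let $Du$ be the
class of $u'$ in $\fg/\fm$. Then $D$ is a derivation. By Whitehead's first lemma, there
is $Y\in\fg/\fm$ with $Du=[u,Y]$ for all $u\in\fa$. Conjugating $u+\eps u'$ by
$\hat\rho(\gamma)$ gives $D(\gamma u)=\gamma Du+[\xi(\gamma),\gamma u]$, that is,
\[
[\gamma u,\ \xi(\gamma)+Y-\gamma Y]=0\quad\text{in }\fg/\fm\qquad(u\in\fa,\ \gamma\in T).
\]
By complete reducibility, $\fa$ has no nonzero invariants in $\fg/\fm$. Hence
$\xi(\gamma)=\gamma Y-Y$ in $\fg/\fm$.
\end{proof}

\begin{prop}\label{p:open}
There is a nonempty open set $U\subset\Z_\ell^2$ such that $\hat\fh=\fg[\eps]$ for every
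arc with $t(0)\in U$ and $t'(0)\ne0$. In particular, $\fh_t=\fg$ for $t\in U$.
\end{prop}

\begin{proof}
The space $\fh_0$ is a $T$-submodule of $\fs$. It is nonzero because $\rho_0$ is
faithful and $T_1$ is infinite, so $\fh_0=\fs$. Apply Lemma~\ref{l:jet} to the arc
$(\tau,0)$. By \eqref{e:generic}, $\fg/\fm$ has no summand $V_m$ with $m\in\Sigma$.

Let $\fh$ be the set of all limits $\lim_{\tau\to0}v_\tau$, where
$v_\tau\in\fh_{(\tau,0)}$ for each $\tau\ne0$. It is a subalgebra of $\fg$, and it
contains $\fh_0=\fs$. If $v\in\fm$, some linear combination of the $L_\gamma(\tau,0)$
equals $\tau v+O(\tau^2)$, and dividing by $\tau$ shows that $v\in\fh$. So $\fh=\fg$ by
Proposition~\ref{p:gen}. Approximating a basis of $\fg$, we find that
$\fh_{(\tau,0)}=\fg$ for all small $\tau\ne0$.

Let $U$ be the set of $t$ such that $\fh_t=\fg$ and the tangent cocycles in the two
coordinate directions are independent modulo coboundaries. The first condition is open,
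and it implies that $\rho_t(T)$ fixes no nonzero vector of $\fg$. At any $t$ with no
fixed vector, including $t=0$, the second condition says that the two cocycles and the
coboundaries of a basis of $\fg$ are $d+2$ linearly independent functions on
$\{x,y,z\}$. This independence is an open condition, and it holds at $0$. So $U$ is
open and contains $(\tau,0)$ for small $\tau\ne0$.

For an arc as in the statement, $\xi$ is not a coboundary. By Lemma~\ref{l:jet}, the
corresponding $\fm$ is a nonzero ideal of $\fg$. Hence $\fm=\fg$ and
$\hat\fh=\fg[\eps]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Let $S$ be the group of $k$-points of the kernel of $\theta$ in the diagonal torus of
$G$. Take $u=\exp(\eta e_\theta)$ with $\eta\ne0$, and take $s_0\in S$ with
$\alpha(s_0)\ne1$ for all roots $\alpha\ne\pm\theta$. Both can be chosen arbitrarily
close to $1$. Consider the map
\[
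G(k)\times S\to G(k),\qquad (g,s)\mapsto gsug^{-1}.
\]
The image of its differential at $(1,s_0)$ is $(1-\Ad(s_0u))\fg+\ker(\theta|_\ft)$. The
operator $1-\Ad(s_0u)$ preserves $\bigoplus_{\alpha\ne\pm\theta}ke_\alpha$ and is
invertible there. It maps $\ft\oplus ke_\theta\oplus ke_{-\theta}$, on which $s_0$ acts
trivially, onto the span of $e_\theta$ and $[e_\theta,e_{-\theta}]$. So the image of
the differential is the hyperplane
\begin{equation}\label{e:hyp}
\ft\oplus\bigoplus_{\alpha\ne-\theta}ke_\alpha .
\end{equation}

Fix $t^*\in U$ and consider the arc $t^*+(\tau,0)$. By Proposition~\ref{p:open} there
are $\gamma_1,\dots,\gamma_{2d}\in T_1$ such that the $\hat L_{\gamma_i}$ form a
$k$-basis of $\fg[\eps]$. For $\lambda\in\Z_\ell^{2d}$ put
\[
\Phi_\lambda(t)=\exp(\lambda_1L_{\gamma_1}(t))\cdots\exp(\lambda_{2d}L_{\gamma_{2d}}(t)).
\]
The map $\lambda\mapsto\hat\Phi_\lambda\in G(k[\eps])$ has bijective differential at
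$0$, so its image contains a neighborhood of $1$. Choosing $u$ and $s_0$ close to $1$,
and $\beta\in k^\times$ small, we therefore find $\lambda^*$ with
\[
\hat\Phi_{\lambda^*}=(1+\eps\beta e_{-\theta})\,s_0u .
\]
Now regard
\begin{equation}\label{e:ift}
\Phi_\lambda(t_1,t_2)=gsug^{-1}
\end{equation}
as an equation for $(t_1,g,s)$ with parameters $(\lambda,t_2)$. At $(\lambda^*,t_2^*)$
it has the solution $(t_1^*,1,s_0)$. Its differential in the unknowns is onto there,
since $(g,s)$ contribute \eqref{e:hyp} and $t_1$ contributes $ke_{-\theta}$. By the
implicit function theorem, \eqref{e:ift} has a solution $(t_1,g,s)$ depending
analytically on $(\lambda,t_2)$ near $(\lambda^*,t_2^*)$. Fix $\lambda\in\Z^{2d}$ close
to $\lambda^*$ and put
$\gamma=\gamma_1^{\lambda_1}\cdots\gamma_{2d}^{\lambda_{2d}}$, so that
$\Phi_\lambda(t)=\rho_t(\gamma)$. Letting $t_2=t_2^*+\tau$ vary, we obtain an arc in $U$
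with nonzero velocity, at each point of which $\rho_t(\gamma)$ has the form $gsug^{-1}$.

From now on, hats refer to this new arc. The $k$-span of $\hat\rho(T)$ is a
finite-dimensional algebra, so it is closed and contains each $\hat L_\gamma$. By
Proposition~\ref{p:open} it contains $\fg[\eps]$, and hence all products
$\eps\,\ad v\,\ad v'$ with $v,v'\in\fg$. Since the Killing form is nonzero, the trace
on this algebra does not take all its values in $k$. Thus
$\Tr\hat\rho(\delta)\notin k$ for some $\delta\in T$. In other words,
$\Tr\rho_t(\delta)$ has nonzero derivative along the arc. Its values then fill an open
subset of $k$, which is uncountable, so one of them is transcendental.

Take such a point $t$ of the arc, with its element $g$, and put $\rho=g^{-1}\rho_tg$.
Properties (b) and (c) hold by construction. The span of $\rho_t(T)$ is an algebra
containing $\fh_t=\fg$, which acts absolutely irreducibly on $\fg$. So (a) follows from
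Burnside's theorem.
\end{proof}

\section{The table}\label{s:table}

The first four columns of Table~\ref{tab:main} contain the pairs of
\cite[Table 1]{LLM1}, sorted by triple. We omit $A_1$ and the six triples, which are
excluded in the statement of Theorem~\ref{t:main}. The last column is used only in the
proof.

\begin{table}[ht]
\caption{Types excluded in Theorem \ref{t:main}, and some elements of $\Sigma$}
\label{tab:main}
\centering\footnotesize
\smallskip
\begin{tabular}{|l|l|l|l||l|}
\hline
$(a,b,c)$ & $r$ for $A_r$ & $r$ for $D_r$ & other $X$ & in $\Sigma$\\
\hline
$(2,3,7)$ & $\le19$ & $4,5,7,8,9,10,11,13,15,16,$ & $B_3,C_2,E_6$ & $6,14,21$\\
 & & $17,19,22,23,25,29,31,37,43$ & & \\
$(2,3,8)$ & $\le13$ & $4,5,7,9,10,11,13,17,19,25$ & $B_3,C_2,E_6$ & $6,8,15$\\
$(2,3,9)$ & $\le7$ & $4,5,7,10,11,13,19$ & $B_3,C_2$ & $6,8,9$\\
$(2,3,10)$ & $\le7$ & $4,5,7,11,13$ & $B_3,C_2$ & $6,8,9,10$\\
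$(2,3,11),(2,3,12)$ & $\le7$ & $4,5,7,13$ & $B_3,C_2$ & $6,8,9,10,11$\\
$(2,3,c)$, $c\ge13$ & $\le7$ & $4,5,7$ & $B_3,C_2$ & $6,8,9,10,11,13$\\
\hline
$(2,4,5)$ & $\le13$ & $4,5,6,7,9,11,13,17,21$ & $B_3,G_2,E_6$ & $4,10,15$\\
$(2,4,7),(2,4,8)$ & $\le5$ & $5,9$ & $E_6$ & $4,6,7$\\
$(2,4,c)$, $c\ge9$ & $\le5$ & $5$ & & $4,6,7,9$\\
\hline
$(2,5,5)$ & $\le3$, or $6$ & $4,6,7,11$ & $B_3,G_2$ & $4,5$\\
$(2,5,6)$ & $\le3$ & $7$ & & $4,5,6$\\
$a=2$, $b\ge5$, $c\ge7$ & $\le3$ & & & $4,5,6,7$\\
\hline
$(3,3,4)$ & $3,4,6$ & $4,5,7,10,13$ & $B_3,C_2$ & $3,8$\\
$(3,3,5),(3,3,6)$ & $3,4,6$ & $4,7$ & $B_3,C_2$ & $3,5$\\
$(3,3,c)$, $c\ge7$ & $3,4,6$ & $4$ & $B_3,C_2$ & $3,5,7$\\
\hline
$(4,4,4)$ & & $5$ & & $3,4$\\
$a\ge3$, $b\ge4$, $c\ge5$ & & & & $3,4,5$\\
\hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem \ref{t:main}]
The rows cover all hyperbolic triples other than $(2,4,6)$, $(2,6,6)$ and $(3,4,4)$,
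which are excluded. In each row, the numbers in the last column satisfy the inequality
in \eqref{e:sigma} for the smallest triple of that row. By Lemma~\ref{l:sigma}(i), the
additive semigroup $\Sigma_0$ which they generate lies in $\Sigma$ for every triple of
the row. We now compare the row with Theorem~\ref{t:sigma}.

If $m$ is the least odd number in the last column, the condition for $A_r$ holds for
$r\ge m-1$, and every $r$ with $2\le r\le m-2$ is listed under $A_r$.

Every $r\ge4$ outside $\Sigma_0$ is listed under $D_r$. To see this, one finds the least
element of $\Sigma_0$ in each residue class modulo the smallest generator. In the first
row, for example, these elements are $6,49,14,21,28,35$. The integers $r\ge4$ below them
in their classes are
\[
7,13,19,25,31,37,43;\qquad 8;\qquad 9,15;\qquad 4,10,16,22;\qquad 5,11,17,23,29 .
\]

Finally, $B_3$ and $C_2$ are listed whenever $4\notin\Sigma_0$, the type $G_2$ whenever
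$6\notin\Sigma_0$, and the type $E_6$ whenever $5,9\notin\Sigma_0$. So every pair
allowed in Theorem~\ref{t:main} satisfies the condition of Theorem~\ref{t:sigma}.
\end{proof}

\end{document}
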